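\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\St}{\mathbf{St}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Fct}{\mathbf{Fct}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\eps}{\varepsilon}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\title{From polynomial functors to all functors\\ over a noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a noetherian ring and $\bS(A)$ the category of free $A$-modules of finite rank with split monomorphisms. We show that the stable category of \emph{all} functors from $\bS(A)$ to a module category has a canonical filtration whose layers consist of locally polynomial representations of explicit subgroups of $GL_\infty(A)$. For every finite ring, and coefficient fields of every characteristic, this determines the Krull filtration of the functor category, a problem raised by Djament. For $A=\Z$ it yields stably noetherian functors with infinite-dimensional values.
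\end{abstract}

\noindent{\em Keywords}: polynomial functors; VIC-modules; quotient categories; Krull filtration; noetherian objects.

\smallskip
\noindent{\em MSC 2020}: 18A25; 18E35; 16P60; 20C07.

\section*{Introduction}

This article deals with functors from the category $\bS(A)$, also written $\mathrm{VIC}(A)$, to modules over a ring $k$. The objects of $\bS(A)$ are the right modules $A^n$, and its morphisms are the monomorphisms equipped with a retraction. In \cite{Dja}, Djament established finiteness properties of the \emph{polynomial} functors on $\bS(A)$, for $A$ finite or equal to $\Z$. He worked in the stable category $\St$, the quotient of the functor category by the stably null functors. The projective generators are not polynomial, and the structure of the whole category was left open, even for finite rings.

We show that polynomial objects govern all of $\St$, for any noetherian ring. We regard the objects of $\St$ as smooth representations of $G=GL_\infty(A)$. A \emph{triple} $t=(E,E',c)$ consists of a finitely generated left $A$-module $E$, a finitely generated right $A$-module $E'$, and an element $c\in E'\otimes_AE$. It determines a subgroup $N_t$ of $G$, up to conjugacy. When $A$ is a field, $N_t$ is the stabilizer of a finite-dimensional space of vectors and of a finite-dimensional space of covectors. Our main result is the following.

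\begin{thi}\label{A}
Let $A$ be a left and right noetherian ring and $k$ any ring. The category $\St$ has an exhaustive filtration by localizing subcategories $\St_{\le\nu}$, indexed by ordinals, such that induction to $G$ gives equivalences
$$\prod_t\An(N_t)\xrightarrow{\ \simeq\ }\St_{\le\nu}/\St_{<\nu}.$$
The product is over the isomorphism classes of triples of length $\nu$. The first term $\St_{\le0}$ consists of the unions of polynomial objects.
\end{thi}

(The length of $(E,E',c)$ is the sum of the ordinal lengths of $E$ and $E'$, recalled in Section~\ref{s1}. The group $N_t$ contains the copy of $G$ that acts on the coordinates of large index. We write $\An(N_t)$ for the category of smooth representations of $N_t$ whose restriction to that copy is a union of polynomial objects.)

Section~8 of \cite{Dja} asks for the Krull filtration $(\K_n)$ of $\Fct(\bS(A),k\text{-}\mathbf{Mod})$ when $A$ is finite. It also proposes that $\K_1$ consists of the weakly analytic functors, that is, the colimits of weakly polynomial functors. Section~\ref{s4} answers both questions for vector space coefficients.

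\begin{thi}\label{B}
Let $A$ be a nonzero finite ring and $k$ a field of characteristic $p\ge0$. For a finite module $E$, let $d(E)$ be the number of its composition factors of $p$-power order, with $d(E)=0$ if $p=0$.
\begin{enumerate}
\item For $n\ge0$, $\K_{n+1}$ is the inverse image of the localizing subcategory of $\St$ generated by the objects induced from the $\An(N_t)$ with $d(E)+d(E')\le n$.
\item The projective functor $k[\bS(A)(A^n,-)]$ has Krull dimension
$$1+n\big(d({}_AA)+d(A_A)\big).$$
\item If $|A|$ is a power of $p$, then $\K_{n+1}/\K_n$ is the product in Theorem~\ref{A} for $\nu=n$, and $\K_1$ consists of the weakly analytic functors. For every other finite ring, $\K_1$ is strictly larger.
\end{enumerate}
\end{thi}

Over $\Z$ the functor category is not locally noetherian. The known noetherianity theorems \cite{Dja,Har} concern functors that are polynomial or have finite-dimensional values. Section~\ref{s5} goes beyond both classes. For a representation $Y$ of $GL_r(\Z)$, let $F_Y$ be the functor that sends a free abelian group to the direct sum of the twists of $Y$ indexed by its summands of rank $r$. For trivial $Y$, this is the linearized Grassmannian.

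\begin{thi}\label{C}
Let $k$ be a field, $r\ge1$, and $Y$ an irreducible finite-dimensional representation of $GL_r(\Z)$. Every proper quotient of $F_Y$ in $\St$ comes from a finitely generated functor with finite-dimensional values. If $k=\mathbb C$ or $k$ has positive characteristic, then $F_Y$ is noetherian in $\St$. In positive characteristic, the linearized Grassmannian has Krull dimension $\omega$ in $\St$.
\end{thi}

Transvections that involve unused coordinates act on a given vector through a commutative group ring. The annihilator of the vector in that ring provides a notion of support (Section~\ref{s2}). Comparing supports shows that induction is fully faithful. The main step is essential surjectivity. We obtain it from a primary decomposition inside injective objects, carried out first for vectors and then for covectors (Section~\ref{s3}). The proof of Theorem~\ref{A} uses no Gröbner bases and no noetherian property of the functor category.

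\smallskip

The closest earlier work concerns functors between $\mathbb F_2$-vector spaces: Powell's simplicity theorem \cite{Pow} and its generalization by Djament \cite{Dja-Gr}. The latter embeds categories of functors on Grassmannians in certain quotient categories and conjectures that they are the layers of the Krull filtration. The form of Theorem~\ref{A} is modelled on that conjecture. The rank stratification of Sam and Snowden \cite{SS} is an analogue in characteristic zero, and Lemma~\ref{inj} adapts the classical decomposition of injective modules over a commutative noetherian ring. For finite rings, Putman and Sam proved local noetherianity \cite{PS1,PS2}. Structure results over finite fields in non-defining characteristic are due to Gan and Watterlond \cite{GW} and, for injections without retraction, to Nagpal \cite{Nag}. In defining characteristic, the Krull dimension problem for functors between vector spaces is listed as open in \cite{Gan}. Corollary~\ref{linear} treats it over all finite rings.

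Our results have two limits. The category $\An(N_t)$ contains all representations of $\operatorname{Aut}(t)$, and we do not classify these. Theorem~\ref{C} concerns $\St$ only, and says nothing about the submodules of an individual value $F_Y(\Z^n)$.

\begin{nota}
Throughout, $A$ is a nonzero ring that is noetherian on both sides, and representations are left $k$-modules. For an abelian group $U$, we write $I(U)$ for the augmentation ideal of its group ring.
\end{nota}

\section{Notation and reminders on the stable category}\label{s1}

(For quotient categories and the Krull filtration we refer to \cite{Gab}, and for polynomial objects to \cite{DV} and \cite[\S1]{Dja}.)

\smallskip

Put $V=\bigoplus_{i\ge1}e_iA$, $V^*=\bigoplus_{i\ge1}Ae_i^*$ and $G=\bigcup_nGL_n(A)$. For a set $I$ of indices, $V_I$, $V_I^*$ and $G_I$ are the submodules and the subgroup that involve only the coordinates in $I$. We use in particular $V_{\le m}$, $V_{>m}$ and $G_{>m}$. For $v\in V$ and $\xi\in V^*$, we write $v\xi$ for the endomorphism $x\mapsto v\,\xi(x)$. A representation of a group containing some $G_{>m}$ is \emph{smooth} if each of its elements is fixed by some $G_{>n}$.

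\begin{pr}
The functor $F\mapsto\operatorname{colim}_nF(A^n)$ identifies $\St$ with the category of smooth representations of $G$.
\end{pr}

\begin{proof}
This functor is exact, and its kernel consists of the stably null functors. A morphism $A^n\to A^{n'}$ of $\bS(A)$ has a complement $C$ with $C\oplus A^n\simeq A^{n'}$. It is therefore induced by an element of $G$, unique modulo $G_{>n}$. Hence $A^n\mapsto M^{G_{>n}}$ is a functor, and this construction is right adjoint to the colimit. The counit is invertible by smoothness, so \cite[III.2]{Gab} applies.
\end{proof}

Identify $G$ with $G_{>1}$. The difference functor of $\St$ then becomes $\delta M=M/M^\flat$, where $M^\flat$ is the set of elements fixed by $G_{\{1\}\cup(n,\infty)}$ for some $n$. An object $M$ is \emph{polynomial of degree at most $s$} if $\delta^{s+1}M=0$.

The \emph{length} of a noetherian module \cite{Gul} is the ordinal
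$$\lambda(E)=\sup\{\lambda(E/E_0)+1\mid 0\ne E_0\subset E\}.$$
It does not increase on submodules, and it decreases strictly on proper quotients. For an artinian module it is the usual length. Sums of ordinals are natural (Hessenberg) sums, which are strictly increasing in each argument.

\begin{defi}
A \emph{pair of level $m$} is a couple $\alpha=(K,L)$ of submodules $K\subset V^*$ and $L\subset V$ such that
\begin{itemize}
\item $K\subset V^*_{\le m}$ or $K\supset V^*_{>m}$, and
\item $L\subset V_{\le m}$ or $L\supset V_{>m}$.
\end{itemize}
Inclusions and sums of pairs are taken componentwise. We put
$$\alpha^{[m]}=(K\cap V^*_{\le m},\,L\cap V_{\le m}),\qquad\eps_m=(V^*_{>m},V_{>m}).$$
A pair is \emph{open} if it contains some $\eps_m$. The term applies in the same way to $K$ or $L$ alone.
\end{defi}

A pair of level $m$ has every larger level, and $G$ permutes the pairs. An open pair $\alpha$ has a stabilizer $N_\alpha$, a triple $(V^*/K,\,V/L,\,\sum_i\bar e_i\otimes\bar e_i^*)$, and a length $\lambda(\alpha)=\lambda(V^*/K)+\lambda(V/L)$. For open pairs we have
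\begin{equation}\label{drop}
\beta\ne\alpha\ \text{ and }\ \lambda(\beta)\le\lambda(\alpha)\quad\Longrightarrow\quad\lambda(\alpha+\beta)<\lambda(\alpha),
\end{equation}
because the hypotheses exclude $\beta\subset\alpha$.

\begin{pr}\label{witt}
The $G$-orbits of open pairs correspond bijectively to the isomorphism classes of triples.
\end{pr}

\begin{proof}
Fix $(E,E',c)$. An open pair whose triple is identified with this one amounts to finitely supported generating families $(a_i)$ of $E$ and $(b_i)$ of $E'$ with $\sum b_i\otimes a_i=c$. Elementary matrices act by $a_i\mapsto a_i+\rho a_j$, $b_j\mapsto b_j-b_i\rho$.

Choose finite generating families $(x_j)$ of $E$ and $(y_i)$ of $E'$. On unused coordinates, create a block $X$ where $(a,b)=(x,0)$ and a block $Y$ where $(a,b)=(0,y)$. Use $X$ to clear the $a_i$ outside $X$. Then use $Y$ to clear the $b_j$ outside $X\cup Y$. The remaining datum is a solution $(b_j)_{j\in X}$ of $\sum b_j\otimes x_j=c$, and such a solution always exists. Two solutions differ by a sum of families $(y_i\rho_j)_j$ with $\sum\rho_jx_j=0$. These changes are realized by the operations $a_i\mapsto a_i+\sum\rho_ja_j$ with $i\in Y$, which leave $a$ unchanged.
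\end{proof}

We define $N_t$ to be $N_\alpha$, for any open pair $\alpha$ with triple $t$.

\section{Control of elements by lists of pairs}\label{s2}

\subsection{Definitions}

A \emph{list} is a finite sequence of pairs. We write $\ell\ell'$ for concatenation, $\alpha^s$ for $s$ copies of $\alpha$, and $\ell+\ell'$ for the list of all sums of a member of $\ell$ and a member of $\ell'$. The operations $g\ell$ and $\ell^{[m]}$ are applied to each member.

\begin{defi}
Let $\alpha=(K,L)$ have level $m$. A \emph{transvection of type $\alpha$ at level $m$}, with \emph{index} $i>m$, is an element
$$1+e_i\xi\quad(\xi\in K\cap V^*_{\le m})\qquad\text{or}\qquad1+\eta e_i^*\quad(\eta\in L\cap V_{\le m}).$$
For $\ell=(\alpha_1,\dots,\alpha_r)$, an \emph{$\ell$-difference} is a product $(g_1-1)\cdots(g_r-1)$, where $g_j$ has type $\alpha_j$ and the indices are distinct. The list $\ell$ \emph{controls} an element $x$ of a smooth representation if, for $m$ large, all $\ell$-differences at level $m$ kill $x$. The empty list controls only $0$.
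\end{defi}

Fix $m$, and split the integers $>m$ into two infinite sets $I$ and $J$. Let $H$ be the group generated by the elements $1+a$ and $1+b$, where $a\in V_I\otimes V^*_{\le m}$ and $b\in V_{\le m}\otimes V_J^*$. It is a central extension of the abelian group
$$W=(V_I\otimes V^*_{\le m})\oplus(V_{\le m}\otimes V^*_J)$$
by a subgroup of $1+V_I\otimes V_J^*\subset G_{>m}$. So if $G_{>m}$ fixes $x$, then $H$ acts on $kH\cdot x$ through $W$. In particular, the order of the factors of a difference does not matter when it is applied to $x$.

If $\alpha^{[m]}=(K_0,L_0)$, put $W(\alpha)=(V_I\otimes K_0)\oplus(L_0\otimes V_J^*)$. Let $\ii_\alpha\subset\Z[W]$ be the ideal generated by $I(W(\alpha))$, and let $\ii_\ell$ be the product of the $\ii_\alpha$ over the members of $\ell$. Note that $\ii_{\alpha+\beta}=\ii_\alpha+\ii_\beta$.

\begin{lm}\label{ideal}
Let $x$ be fixed by $G_{>m}$ and let $\ell$ have level $m$. The following are equivalent:
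\begin{enumerate}
\item $\ell$ controls $x$;
\item all $\ell$-differences at level $m$ kill $x$;
\item $\ii_\ell x=0$.
\end{enumerate}
Condition 2 can be tested on finitely many differences, which depend only on $\ell$ and $m$.
\end{lm}

\begin{proof}
Since $G_{>m}$ permutes the indices, 3 implies 2, and 2 can be tested on any prescribed distinct indices.

Choose finite generating sets of the modules $K_0$ and $L_0$ that occur. The ideal $\ii_\ell$ is generated by products of elements $[v\xi]-1$ and $[\eta\varphi]-1$, where $\xi,\eta$ are among these generators, $v\in V_I$ and $\varphi\in V_J^*$. In each factor write $v=(v+e)-e$ or $\varphi=(\varphi+e^*)-e^*$, with a new basis element each time. This shows that $\ii_\ell$ is generated by the $G_I\times G_J$-translates of finitely many $\ell$-differences. The annihilator of $x$ is stable under $G_I\times G_J$, so these finitely many tests imply 3.

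At a level $m'>m$, each transvection of type $\alpha$ is the product of a transvection at level $m$ and an element of $G_{>m}$. The second factor fixes $x$, and so acts trivially on the cyclic module at level $m'$. Thus condition 2 does not depend on the level.
\end{proof}

\begin{lm}\label{move}
Let $u\in H$ have image $(\sum e_ia_i,\sum b_je_j^*)$ in $W$, and let $\alpha$ have level $m$. Then $u\alpha\subset u\eps_m+\alpha^{[m]}$, with equality if $\alpha$ is open, and
$$\eps_m+u\eps_m=\eps_m+\big(\textstyle\sum Aa_i,\sum b_jA\big).$$
If $\alpha,\gamma$ are open pairs of level $m$ and of the same length, then $u\gamma=\alpha$ holds exactly when $\gamma=\alpha$ and the image of $u$ lies in $W(\alpha)$.
\end{lm}

\begin{proof}
The element $u$ fixes $V_I$ and $V_J^*$ pointwise. Modulo these, it fixes $V_{\le m}$ and $V^*_{\le m}$, and it sends $e_i^*$ to $e_i^*-a_i$ for $i\in I$ and $e_j$ to $e_j+b_j$ for $j\in J$. This gives both formulas. So $u\gamma\subset\alpha$ if and only if $\gamma\subset\alpha$ and the image of $u$ lies in $W(\alpha)$. An inclusion between open pairs of the same length is an equality.
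\end{proof}

\subsection{Basic properties}

\begin{pr}\label{calc}
Let $x$ be an element of a smooth representation.
\begin{enumerate}
\item The elements controlled by $\ell$ form a $k$-submodule. Control persists when members are added to $\ell$ or replaced by smaller pairs. If $\ell$ controls $x$, then $g\ell$ controls $gx$.
\item If $\ell$ and $\ell'$ control $x$, so does $\ell+\ell'$.
\end{enumerate}
Suppose now that $G_{>m}$ fixes $x$ and that $\ell,\ell'$ have level $m$.
\begin{enumerate}\setcounter{enumi}{2}
\item The list $\ell\ell'$ controls $x$ if and only if $\ell'^{[m]}$ controls $\Delta x$ for every $\ell$-difference $\Delta$ at level $m$. Finitely many $\Delta$ suffice.
\item The one-member list $(\eps_m)$ controls $x$. If $z\in kH\cdot x$ is controlled by $\ell^{[m]}$, then $z$ is controlled by a list of $G$-translates of members of $\ell$.
\end{enumerate}
\end{pr}

\begin{proof}
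Assertions 1 and 3 follow from Lemma~\ref{ideal}. For the last claim in 1, take a level $m$ with $g\in GL_m(A)$.

For 2, use the inclusion $\prod_{i,j}(\mathfrak a_i+\mathfrak b_j)\subset\prod_i\mathfrak a_i+\prod_j\mathfrak b_j$ of ideals in a commutative ring. Indeed, a term of the expansion that omits some $\mathfrak a_i$ contains all the $\mathfrak b_j$.

For 4, the transvections of type $\eps_m$ at level $m$ are trivial. Hence $z$ is controlled by a list of pairs $u\eps_m$ with $u\in H$. By 2, it is controlled by the pairs $u\eps_m+\alpha^{[m]}$ with $\alpha$ in $\ell$. These contain $u\alpha$ by Lemma~\ref{move}.
\end{proof}

\begin{cor}\label{loc}
Let $\mathcal T$ be a set of open pairs with the following property: if $(K,L)\in\mathcal T$ and $(K',L')$ is an open pair such that $V^*/K'$ and $V/L'$ embed in $V^*/K$ and $V/L$ respectively, then $(K',L')\in\mathcal T$. The representations in which every element is controlled by a list of members of $\mathcal T$ form a localizing subcategory of $\St$.
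\end{cor}

\begin{proof}
Only stability under extensions needs proof. Let $M'\subset M$, with $M'$ and $M/M'$ in the subcategory, and let $x\in M$. Choose a list $\ell$ in $\mathcal T$ that controls the class of $x$. Choose a level $m$ of $\ell$ such that $G_{>m}$ fixes $x$. The finitely many elements $\Delta x$ of Proposition~\ref{calc}.3 lie in $M'$, so a single list $\ell'$ in $\mathcal T$ controls them all. Replace each member $(K,L)$ of $\ell'$ by $\eps_m+(K\cap V^*_{\le m},L\cap V_{\le m})$. The new list $\ell''$ lies in $\mathcal T$, and $\ell\ell''$ controls $x$ by Proposition~\ref{calc}.3.
\end{proof}

We define $\St_{\le\nu}$ and $\St_{<\nu}$ by taking for $\mathcal T$ the open pairs of length $\le\nu$ and $<\nu$ respectively. This filtration is exhaustive by Proposition~\ref{calc}.4.

\begin{lm}\label{nilp}
Suppose that $(K,L)^s$ controls $x$. Let $v_1,\dots,v_s\in L$ and $\xi_1,\dots,\xi_s\in K$ satisfy $\xi_i(v_j)=0$ for all $i,j$, and put $t_j=1+v_j\xi_j$. Then $(t_1-1)\cdots(t_s-1)x=0$.
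\end{lm}

\begin{proof}
Take $m$ large, and put $g_j=1+v_je^*_{m+j}$ and $h_j=1+e_{m+j}\xi_j$. The groups $H_j=\langle g_j,h_j\rangle$ commute with each other, and $t_j=[g_j,h_j]$. Moreover $t_j-1\in\Z H_j(g_j-1)+\Z H_j(h_j-1)$. So the product lies in the left ideal generated by the $(K,L)^s$-differences.
\end{proof}

\subsection{Relation with polynomial objects}

\begin{pr}\label{pol}
An object $M$ of $\St$ is polynomial of degree at most $s$ if and only if $(V^*,V)^{s+1}$ controls all its elements. Hence $\St_{\le0}$ consists of the unions of polynomial objects.
\end{pr}

\begin{proof}
Say that $M$ has order $<s$ if $(V^*,V)^s$ controls all its elements. Order $<0$ means $M=0$. So it suffices to show that $M$ has order $<s+1$ if and only if $\delta M$ has order $<s$.

Suppose that $M$ has order $<s+1$. Let $x\in M^{G_{>m}}$, and let $\Delta$ be a difference at level $m$ with indices $m+1,\dots,m+s$. Then $\Delta x$ is fixed by $G_{>m+s}$ and by all transvections at level $m$ of index $>m+s$. By Whitehead's lemma, these generate $G_{[1,m]\cup(m+s,\infty)}$. Thus $\Delta x\in M^\flat$.

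Conversely, suppose that $\delta M$ has order $<s$. Consider $(g-1)\Delta x$, where $(g-1)\Delta$ is a difference with $s+1$ factors. After renumbering, we may assume that $g$ has index $1$, that $x$ is fixed by $G_{\{1\}\cup(m,\infty)}$, and that $\Delta$ does not involve the first coordinate. Put $y=\Delta x$. Then $(g-1)y=\Delta(g-1)x$ lies in $M^\flat$ by hypothesis. So $y$ and $gy$ are both fixed by $G_{\{1\}\cup(n,\infty)}$ for large $n$.

Assume that $g=1+e_1\xi$; the other case is dual. Applying $1+e_je_1^*$ with $j>n$ gives $gy=g(1+e_j\xi)y$. So $1+e_j\xi$ fixes $y$. Exchanging the coordinates $1$ and $j$ gives $gy=y$.
\end{proof}

\section{The layers of the stable category}\label{s3}

\subsection{Analytic families}

Let $\alpha$ be an open pair of level $m$. A smooth representation of $N_\alpha$ is \emph{analytic} if its restriction to $G_{>m}\simeq G$ is a union of polynomial objects. We view such a representation inside the one it induces to $G$, so that control makes sense for its elements.

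\begin{lm}
A smooth representation $X$ of $N_\alpha$ is analytic if and only if each of its elements is controlled by a power of $\alpha$.
\end{lm}

\begin{proof}
By Proposition~\ref{pol}, $X$ is analytic if and only if each element is controlled by a power of $\eps_m$. Since $\eps_m\subset\alpha$, the condition is sufficient.

Conversely, let $x$ be fixed by $G_{>n}$, with $n\ge m$. By Lemma~\ref{move} at level $n$, there is $u\in N_\alpha$ with $\eps_n+u\eps_n=\alpha$. Some $\eps_n^s$ controls $u^{-1}x$. Then $(u\eps_n)^s$ and $(\eps_n)$ both control $x$, and hence so does $\alpha^s$.
\end{proof}

Let $\An_\nu$ be the category of smooth representations with a grading $X=\bigoplus X_\alpha$ by the open pairs of length $\nu$, such that $gX_\alpha=X_{g\alpha}$ and each $X_\alpha$ is analytic. By Proposition~\ref{witt}, this is the product category in Theorem~\ref{A}. Induction is the exact functor $\Ind:\An_\nu\to\St_{\le\nu}$ that forgets the grading.

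\begin{lm}\label{free}
Let $X\in\An_\nu$, and let $x\in\Ind X$ have a nonzero component $x_\alpha$. Every list of open pairs that controls $x$ has a member contained in $\alpha$. In particular, $\Ind X$ has no nonzero subobject in $\St_{<\nu}$.
\end{lm}

\begin{proof}
Suppose that no member $\alpha_j$ is contained in $\alpha$. At a large level, choose transvections $g_j$ with distinct indices, such that $g_j$ is of type $\alpha_j$ but not of type $\alpha$. Expand $\prod(g_j-1)x$. By Lemma~\ref{move}, the only term of degree $\alpha$ is $\pm x_\alpha$. This is a contradiction.
\end{proof}

\begin{lm}\label{sub}
Let $X\in\An_\nu$ and $N\subset\Ind X$. Let $X'\subset X$ be spanned by the homogeneous components of the elements of $N$. Then $\Ind X'/N\in\St_{<\nu}$.
\end{lm}

\begin{proof}
Let $f=\sum f_\alpha\in N$. Modulo $N$, we have $f_\alpha=-\sum_{\beta\ne\alpha}f_\beta$. So this class is controlled by a power of $\alpha$, and also by a list of pairs $\beta\ne\alpha$ of length $\nu$. Apply Proposition~\ref{calc}.2 and \eqref{drop}.
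\end{proof}

\subsection{A fundamental property of injective objects}

Say that an element has \emph{left size} $\le a$ if it is controlled by a list of pairs $(K,0)$ with $K$ open and $\lambda(V^*/K)\le a$. Left size $<a$, and right size, are defined in the same way. Each of these conditions defines a subrepresentation.

\begin{lm}\label{inj}
Let $Q$ be an injective object of $\St$ with no nonzero element of left size $<a$, and let $z\in Q$ have left size $\le a$. Then $z$ is a finite sum $\sum x_i$ in $Q$ such that:
\begin{enumerate}
\item $x_i$ is controlled by a power of a single pair $(K_i,0)$, with $K_i$ open and $\lambda(V^*/K_i)=a$;
\item every list that controls $z$ controls each $x_i$.
\end{enumerate}
The same holds with left and right exchanged.
\end{lm}

\begin{proof}
Let $\ell$ be a list that witnesses the left size of $z$. Let $(K_1,0),\dots,(K_r,0)$ be its distinct members with $\lambda(V^*/K_i)=a$, and let $s_i$ be their multiplicities. If $r=0$, then $z=0$. Otherwise, let $\ell_i$ be obtained from $\ell$ by deleting all copies of $(K_i,0)$.

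Choose a level $m$ of $\ell$ such that $G_{>m}$ fixes $z$. Put
$$U=1+V_{>m}\otimes V^*_{\le m},\qquad P=U\rtimes G_{>m}.$$
For lists of pairs $(K,0)$, Lemma~\ref{ideal} holds with $U$ in place of $W$, since any finite set of indices can be moved into $I$. We write $\ii$ for the corresponding ideals of $\Z[U]$. Define
$$\mathfrak q_i=\{y\in kU\mid\ii_{\ell_i}yz=0\}.$$
This is a $G_{>m}$-stable left ideal. It contains the annihilator of $z$ and the ideal $\ii_{(K_i,0)}^{s_i}$.

Let $y\in\bigcap\mathfrak q_i$. Then $yz$ is controlled by $\ell^{[m]}$ and by every $\ell_i^{[m]}$. By Proposition~\ref{calc}.2 and \ref{calc}.4, it is controlled by translates of members of $\ell+\ell_1+\dots+\ell_r$. As in \eqref{drop}, each of these members $(K,0)$ satisfies $\lambda(V^*/K)<a$. Hence $yz=0$. We have obtained a monomorphism of smooth representations of $P$,
$$kU\cdot z\hookrightarrow\bigoplus_ikU/\mathfrak q_i,\qquad z\mapsto(1,\dots,1).$$

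Induction from $P$ to $G$ is exact and preserves smoothness, because $P\supset G_{>m}$. So $Q$ remains injective as a smooth representation of $P$, and the inclusion $kU\cdot z\subset Q$ extends to the direct sum. Let $x_i$ be the image of the generator of the $i$th summand. Then $z=\sum x_i$. Each $x_i$ is fixed by $G_{>m}$ and killed by $\ii_{(K_i,0)}^{s_i}$, which proves 1.

Let $\ell'$ control $z$. The list $\ell_i$ controls $x_j$ for $j\ne i$. So $\ell'\ell_i$ controls $x_i=z-\sum_{j\ne i}x_j$. The list $\ell'(K_i,0)^{s_i}$ also controls $x_i$. Let $\Delta$ be an $\ell'$-difference at a large level. By parts 3, 2 and 4 of Proposition~\ref{calc}, $\Delta x_i$ is controlled by translates of members of $\ell_i+(K_i,0)^{s_i}$. It therefore has left size $<a$, so it vanishes. This proves 2.

The last assertion follows by the same argument for the opposite ring.
\end{proof}

\begin{pr}\label{enough}
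Every object of $\St_{\le\nu}$ is isomorphic, modulo $\St_{<\nu}$, to a subquotient of some $\Ind X$ with $X\in\An_\nu$.
\end{pr}

\begin{proof}
Let $M\in\St_{\le\nu}$. We may assume that $M$ has no nonzero subobject in $\St_{<\nu}$. For $a+b=\nu$, let $M_{a,b}$ be the subrepresentation of elements of left size $\le a$ and right size $\le b$.

We first show that $M/\sum M_{a,b}\in\St_{<\nu}$. Let $y\in M$ be controlled by a list $\ell$ of open pairs of length $\le\nu$. For a member $\alpha$ of length $\nu$, let $\ell_\alpha$ be obtained by deleting all copies of $\alpha$. Let $\Delta$ be an $\ell_\alpha$-difference at a large level. By Proposition~\ref{calc}.3 and \ref{calc}.4, $\Delta y$ is controlled by translates of $\alpha$, so it lies in some $M_{a,b}$. Thus the class of $y$ in the quotient is controlled by $\ell$ and by every $\ell_\alpha$. It is therefore controlled by the sum of these lists, whose members have length $<\nu$ by \eqref{drop}.

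It remains to treat each $M_{a,b}$. An element of $M_{a,b}$ of left size $<a$ is controlled by pairs $(K,0)+(0,L)$ of length $<\nu$, so it is zero. The same holds for right size $<b$. The injective hull $Q$ of $M_{a,b}$ is an essential extension, so it inherits both properties.

Let $z\in M_{a,b}$. Apply Lemma~\ref{inj} to $z$ on the left. By assertion 2 of that lemma, the summands still have right size $\le b$. Apply the lemma to each summand on the right. By assertion 2 again, each resulting term is controlled both by a power of some $(K,0)$ and by a power of some $(0,L)$. It is therefore controlled by a power of $(K,L)$, a pair of length $\nu$.

Let $X_\alpha\subset Q$ be the set of elements controlled by a power of $\alpha$. These sets form an object $X$ of $\An_\nu$, and the image of $\Ind X\to Q$ contains $M_{a,b}$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{A}]
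Let $\Phi:\An_\nu\to\St_{\le\nu}/\St_{<\nu}$ be the exact functor induced by $\Ind$. By Lemma~\ref{free}, it kills no nonzero object. So it is faithful and reflects isomorphisms. By Lemma~\ref{sub}, every subobject of $\Phi X$ has the form $\Phi X'$ with $X'\subset X$.

In particular, the graph of a morphism $\Phi X\to\Phi Y$ is $\Phi Z$ for some $Z\subset X\oplus Y$. The projection $Z\to X$ is invertible, since its image under $\Phi$ is. Hence $\Phi$ is full.

The essential image of $\Phi$ is closed under subquotients, so $\Phi$ is essentially surjective by Proposition~\ref{enough}. The description of $\St_{\le0}$ is Proposition~\ref{pol}.
\end{proof}

\begin{cor}\label{embed}
Let $M\in\St_{\le\nu}$. There are subobjects $M_2\subset M_1\subset M$, with $M_2$ and $M/M_1$ in $\St_{<\nu}$, and an embedding $M_1/M_2\subset\Ind X$ with $X\in\An_\nu$, such that $X$ is spanned by the components of the elements of $M_1/M_2$.
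\end{cor}

\begin{proof}
Represent an isomorphism from $M$ to some $\Phi X$ by a morphism $M_1\to\Ind X/T$, with $M/M_1$ and $T$ in $\St_{<\nu}$. By Lemma~\ref{free}, $T=0$. Let $M_2$ be the kernel, and replace $X$ by the span of the components.
\end{proof}

\begin{cor}
Every irreducible smooth representation of $GL_\infty(A)$ is the socle of the representation induced from an irreducible analytic representation $X$ of some $N_t$. The data $(t,X)$ are unique up to isomorphism.
\end{cor}

\begin{proof}
Take the least $\nu$ such that $\St_{\le\nu}$ contains the representation. It is then simple in $\St_{\le\nu}/\St_{<\nu}$, which determines a simple object $X$ of $\An_\nu$. By Corollary~\ref{embed}, it embeds in $\Ind X$. Any two nonzero subobjects of $\Ind X$ meet, by Lemmas~\ref{free} and~\ref{sub}.
\end{proof}

\section{Application: the Krull filtration over a finite ring}\label{s4}

\begin{conv}
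In this section, $A$ is finite and $k$ is a field of characteristic $p\ge0$. For an open pair we put $d(K,L)=d(V^*/K)+d(V/L)$. We let $\D_n$ be the localizing subcategory of $\St$ that Corollary~\ref{loc} attaches to the pairs with $d\le n$. Thus $\D_{-1}=0$.
\end{conv}

Recall that $\K_{-1}=0$, and that $\K_n/\K_{n-1}$ is the localizing subcategory generated by the simple objects of the quotient by $\K_{n-1}$. For noetherian objects, the resulting dimension is the deviation of the lattice of subobjects \cite{GR}. We use two results of \cite[Théorème~1 and \S8]{Dja}:
\begin{itemize}
\item finitely generated polynomial objects of $\St$ have finite length;
\item $\K_0$ of the functor category consists of the stably null functors.
\end{itemize}

\begin{lm}\label{lf}
The category $\An_\nu$ is locally finite.
\end{lm}

\begin{proof}
Let $x\in X_\alpha$ be fixed by $G_{>m}$, where $m$ is a level of $\alpha$, and controlled by $\alpha^s$. Then $kN_\alpha\cdot x$ is a polynomial representation of $G_{>m}$.

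The set $G/G_{>m}$ consists of tuples of $m$ vectors and $m$ covectors. Since $A$ is finite, row and column operations in $G_{>m}$ move any such tuple into a bounded range of coordinates. So there are finitely many $G_{>m}$-orbits. Hence $kN_\alpha\cdot x$ is finitely generated over $G_{>m}$, and it has finite length.
\end{proof}

The next proposition gives the lower bound on Krull dimensions.

\begin{pr}\label{descent}
Let $X\in\An_\nu$ and $f\in\Ind X$. Suppose that $f_\alpha\ne0$ and $d(\alpha)>0$. Then $kG\cdot f$ has a quotient that lies in $\St_{<\nu}$ but not in $\D_{d(\alpha)-2}$.
\end{pr}

\begin{proof}
We may assume that the components of $f$ generate $X$. Then there is an $s$ such that $\alpha'^s$ controls $X_{\alpha'}$ for every $\alpha'$. Choose $m$ such that $G_{>m}$ fixes $f$ and all the pairs in its support have level $m$.

For open pairs, write $\alpha'\prec\gamma$ if they have the same second entry and their first entries satisfy $K_{\alpha'}\subset K_\gamma$, with $K_\gamma/K_{\alpha'}$ simple of $p$-power order. By symmetry, we may assume that $\alpha\prec\beta$ for some $\beta$.

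\smallskip\noindent\emph{Construction of the quotient.}
Put $X'_\gamma=\bigoplus_{\alpha'\prec\gamma}X_{\alpha'}$. Each $\alpha'$ precedes only finitely many $\gamma$. So there is an equivariant diagonal map $\Ind X\to\bigoplus_\gamma X'_\gamma$, and we write $(f_\gamma)$ for the image of $f$. If $f_\gamma\ne0$, then $\gamma$ has level $m$. For such $\gamma$, let $C_\gamma$ be the $p$-primary part of $K_\gamma\cap V^*_{\le m}$, and put $U_\gamma=1+V_{>m}\otimes C_\gamma$.

Fix an integer $j$. Let $Y$ be the graded representation generated by the $f_\gamma$, divided by the subrepresentation generated by the $I(U_\gamma)^jf_\gamma$. In $Y$, the element $f_\gamma$ is controlled by $(C_\gamma,0)^j$ and by a list of pairs $\alpha'\prec\gamma$. Since $\alpha'+(C_\gamma,0)=\gamma$, we have $Y\in\An_{\nu-1}$.

We will show that $f_\beta\ne0$ in $Y$ for large $j$. As $d(\beta)=d(\alpha)-1$, Lemma~\ref{free} then shows that the image of $kG\cdot f$ in $\Ind Y$ is the required quotient.

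\smallskip\noindent\emph{A map that detects $f_\beta$.}
Put $U=U_\beta$ and $Z=\bigoplus_{\alpha'\in U\alpha}X_{\alpha'}\subset X'_\beta$. The group $U$ is a direct sum of copies of $C_\beta$, indexed by the integers $i>m$. By Lemma~\ref{move}, the stabilizer $U_0$ of $\alpha$ in $U$ is the corresponding sum of copies of $C_\alpha=C_\beta\cap K_\alpha$.

Choose coset representatives for $C_\beta/C_\alpha$, including $0$. Taken coordinatewise, they give representatives $\sigma$ for $U/U_0$. Define a linear map $\theta:X'_\beta\to X_\alpha$ by $\theta(\sigma x)=x$ for $x\in X_\alpha$, and by $\theta=0$ on the $X_{\alpha'}$ with $\alpha'\notin U\alpha$. The only pair of level $m$ in $U\alpha$ is $\alpha$, so $\theta(f_\beta)=f_\alpha\ne0$.

We claim that
\begin{equation}\label{theta}
\theta\big(I(U)^{s|C_\beta|}Z\big)=0.
\end{equation}
We have $Z=kU\cdot X_\alpha$ and $I(C_\beta)^{|C_\beta|}=0$. So the space in question is spanned by elements $(\bigotimes_ir_i)x$, where $x\in X_\alpha$, $r_i\in kC_\beta$, and at least $s$ of the $r_i$ lie in the augmentation ideal. The map $\theta$ replaces each $r_i$ by its image under the projection $kC_\beta\to kC_\alpha$ defined by the coset representatives. This projection preserves the augmentation. Since $I(U_0)^sX_\alpha=0$ by Lemma~\ref{nilp}, the claim follows.

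\smallskip\noindent\emph{The map $\theta$ kills the relations.}
The relations of degree $\beta$ lie in the spaces $I(U^g)^jX'_\beta$, where $g\gamma=\beta$ and $U^g=gU_\gamma g^{-1}$. Fix such a $g$, and put $V_1=gV_{>m}\cap V_{>m}$. Let $T_1\subset U$ be generated by the $1+v\xi$ with $v\in V_1$ and $\xi\in C_\beta$. Let $T_2\subset G_{>m}$ be generated by the $1+v\xi$ with $v\in V_1$, $\xi\in V^*_{>m}$ and $\xi(V_1)=0$. The group $T=T_1T_2$ is abelian and is normalized by $U$. It contains $1+v\xi$ for all $v\in V_1$ and $\xi\in gC_\gamma$.

Both $gV_{>m}/V_1$ and $C_\gamma$ have at most $|A|^m$ elements. So $U^g$ is generated by $U^g\cap T$ and at most $|A|^{2m}$ further elements $w$, each satisfying $(w-1)^{|A|}=0$. With $c=|A|^{2m+1}$, which does not depend on $g$, we obtain
$$I(U^g)^jX'_\beta\subset I(T)^{j-c}X'_\beta.$$

The group $T\subset U\rtimes G_{>m}$ preserves $Z$ and the sum of the other homogeneous components. By Lemma~\ref{nilp}, $I(T_2)^sX_\alpha=0$. Hence
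$$I(T)^{j-c}Z=kU\cdot I(T)^{j-c}X_\alpha\subset I(U)^{j-c-s}Z.$$
By \eqref{theta}, $\theta$ kills all the relations once $j\ge c+s+s|C_\beta|$.
\end{proof}

\begin{thm}\label{krull}
For every $n$, we have $\K_n(\St)=\D_n$.
\end{thm}

\begin{proof}
We argue by induction on $n$, assuming that $\K_{n-1}(\St)=\D_{n-1}$.

\smallskip\noindent\emph{The inclusion $\D_n\subset\K_n(\St)$.}
We treat the objects of $\D_n\cap\St_{\le\nu}$ by induction on $\nu$. By Corollary~\ref{embed} and Lemmas~\ref{free} and~\ref{lf}, it suffices to consider $\Ind X$, where $X$ is simple and generated by $x\in X_\alpha$ with $d(\alpha)\le n$. If $d(\alpha)<n$, then $\Ind X\in\D_{n-1}$. So let $d(\alpha)=n$, and fix a large level $m$.

There are finitely many pairs $\beta\supsetneq\alpha$ with $d(\beta)=n$. For each of them, let $\mathfrak e_\beta\subset kW$ be generated by the augmentation ideal of the part of $W(\beta)$ whose elements have order invertible in $k$. This ideal is idempotent, and $\ii_\beta=\ii_\alpha+\mathfrak e_\beta$ in $kW$. Put $\mathfrak e=\prod_\beta\mathfrak e_\beta$, and let $N_0\subset\Ind X$ be generated by $\mathfrak ex$.

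In $\Ind X/N_0$, the class of $x$ is killed by $\mathfrak e$ and by a power of $\ii_\alpha$. It is therefore killed by a power of $\prod\ii_\beta$. So this quotient lies in $\D_n\cap\St_{<\nu}$, and hence in $\K_n(\St)$.

Let $0\ne N\subset N_0$. By Lemma~\ref{sub} and Proposition~\ref{calc}.2, the class of $x$ modulo $N$ is controlled by a list of pairs strictly containing $\alpha$. Let $\ell'$ be the sublist of pairs with $d<n$. Since $\mathfrak e$ is idempotent, $\ii_{\ell'}\mathfrak e$ kills this class. By Proposition~\ref{calc}.4, $N_0/N\in\D_{n-1}$. Thus $N_0$ is simple or zero modulo $\D_{n-1}$, and $\Ind X\in\K_n(\St)$.

\smallskip\noindent\emph{The inclusion $\K_n(\St)\subset\D_n$.}
Suppose that some object is simple modulo $\D_{n-1}$ and does not lie in $\D_n$. Among its subquotients outside $\D_n$, choose one, $M$, lying in $\St_{\le\nu}$ with $\nu$ minimal. It is still simple modulo $\D_{n-1}$.

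Apply Corollary~\ref{embed} to $M$. By minimality, $M_2$ and $M/M_1$ lie in $\D_n$, so $M_1/M_2$ does not. Hence some $f\in M_1/M_2$ has a nonzero component at a pair $\alpha$ with $d(\alpha)>n$. Proposition~\ref{descent} gives a subquotient of $M$ that lies in $\St_{<\nu}$ and not in $\D_{n-1}$. By minimality it lies in $\D_n$. By simplicity it is isomorphic to $M$ modulo $\D_{n-1}$. So $M\in\D_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\K_0$ consists of the stably null functors, $\K_{n+1}$ is the inverse image of $\K_n(\St)=\D_n$. By Corollary~\ref{embed}, Lemma~\ref{free} and induction on $\nu$, the subcategory $\D_n$ is generated by the induced objects in assertion 1.

The image of $k[\bS(A)(A^n,-)]$ in $\St$ is $k[G/G_{>n}]$. It is induced from the analytic representation $k[GL_n(A)]$ of $N_{\eps_n}$. Assertion 2 therefore follows from Lemma~\ref{free}.

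If $|A|$ is a power of $p$, then $d=\lambda$ and $\D_n=\St_{\le n}$, so Theorem~\ref{A} applies. Otherwise some open pair $\alpha$ has $d(\alpha)=0<\lambda(\alpha)$. The trivial representation of $N_\alpha$ then induces an object of $\D_0$ outside $\St_{\le0}$.
\end{proof}

\begin{cor}\label{linear}
Let $E$ be a finite left $A$-module. On the category of the modules $A^n$ with \emph{all} linear maps, the functor $P_E:M\mapsto k[M\otimes_AE]$ has Krull dimension $d(E)$. In particular, $k[\operatorname{Hom}_A(A^n,-)]$ has Krull dimension $n\,d({}_AA)$.
\end{cor}

\begin{proof}
The lattice of subfunctors of $P_E$ embeds in the lattice of subrepresentations of $k[V\otimes E]$. This representation is noetherian by \cite{PS2}. Viewing $a\in V\otimes E$ as a map $V^*\to E$, the basis element $[a]$ is controlled by $(\ker a,V)$. Theorem~\ref{krull} gives the upper bound.

For the lower bound, we show by induction on $d(E)$ that $T\otimes P_E$ has deviation at least $d(E)$ for every nonzero functor $T$. If $d(E)>0$, choose a simple submodule $E_0$ of $p$-power order. The powers of the ideal generated by $I(M\otimes E_0)$ give an infinite descending chain of subfunctors. Its successive quotients have the form $T'\otimes P_{E/E_0}$ with $T'\ne0$.
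\end{proof}

\section{Application: Grassmannians over the integers}\label{s5}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $A=\Z$. Put $\alpha=(V^*_{>r},V)$. The group $N_\alpha$ is the stabilizer of $V_{\le r}$, and it acts on $Y$ through $GL_r(\Z)$. The transvections of type $\alpha$ act trivially on $Y$, so $Y$ is analytic. The image of $F_Y$ in $\St$ is $\Ind Y$.

Let $M$ be a proper quotient of $\Ind Y$, and let $\bar Y$ be the image of $Y$ in $M$. By Lemma~\ref{sub} and Proposition~\ref{calc}.2, $\bar Y$ is controlled by a list $\ell$ of pairs $(K,V)$ with $K\supsetneq V^*_{>r}$. Let $\rho\ge1$ be the least rank of the groups $K\cap V^*_{\le r}$ that occur.

Suppose that $\rho<r$. The group $GL_r(\Z)$ acts transitively on the infinite set of $\rho$-dimensional subspaces of $\mathbb Q^r$. By Neumann's lemma, some element $g$ moves the finite set of such subspaces arising from $\ell$ to a disjoint set. Since $g\bar Y=\bar Y$, the list $\ell+g\ell$ also controls $\bar Y$, and its least rank exceeds $\rho$. We may therefore assume that $\rho=r$.

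It follows that $\bar Y$ is controlled by $(qV^*+V^*_{>r},V)^s$ for some integers $q\ge3$ and $s$. Each translate of this pair contains $qV^*$ in its first entry. By Lemma~\ref{nilp},
$$(t^q-1)^sM=0\qquad\text{for every elementary matrix }t=1+e_ie_j^*.$$
For $n\ge3$, the group $SL_n(\Z)$ is a product of finitely many cyclic groups generated by elementary matrices \cite{CK}. Each of these acts locally finitely on $M$. Hence $k[GL_n(\Z)]\cdot\bar Y$ is finite-dimensional for all $n\ge r$. These spaces are the nonzero values of a finitely generated functor whose image in $\St$ is $M$. This proves the first assertion.

An object is noetherian as soon as all its proper quotients are. For $k=\mathbb C$, finitely generated functors on $\bS(\Z)$ with finite-dimensional values are noetherian by \cite{Har}.

If $k$ has characteristic $p>0$, then $t^{q'}$ acts trivially on $M$ for $q'=qp^s$. By \cite{BMS}, so does the congruence subgroup of level $q'$. The determinant of a matrix over $\Z/q'$ can be corrected in an unused coordinate. So $M$ is a finitely generated smooth representation of $GL_\infty(\Z/q')$, with the same subrepresentations. It is noetherian by \cite{PS1}, and it has finite Krull dimension by Theorem~\ref{krull}.

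Thus $\Ind Y$ has Krull dimension at most $\omega$. If $Y$ is trivial, it surjects onto the linearized Grassmannian of free summands of rank $r$ over $\Z/p^j$. That object has Krull dimension $rj$ by Theorem~\ref{krull} and Lemma~\ref{free}. As $j$ is arbitrary, the dimension of $\Ind Y$ is exactly $\omega$.
\end{proof}

\end{document}
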